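\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{corollary}[Def]{Corollary}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{example}[Def]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Naturals}{{\mathbb N}}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Complexes}{{\mathbb C}}
\newcommand{\Quaternions}{{\mathbb H}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cat}{{\mathcal C}}
\newcommand{\Fun}{{\mathsf L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{^{\mathsf T}}
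\newcommand{\id}{\text{\rm id}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Complete reducibility \\ and the classical Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex
\noindent A dual pair consists of two linear spaces over a skew field and a non-degenerate pairing between them. Once coordinates are given, the finitary permutations of the coordinates act on both spaces. We consider the condition that the conclusion of Maschke's Theorem holds for this action: a closed subspace invariant under a group of such permutations has an invariant complement. Over a non-commutative skew field, scalar matrices are taken into account as well.

We prove that, in infinite dimensions, this condition forces the skew field to be $\Reals$, $\Complexes$, or $\Quaternions$ and both spaces to be $\ell^2$. No involution, Hermitian form, order, or norm is assumed. We recover Sol\`er's Theorem, and we characterise the category of Hilbert spaces and bounded linear maps as an ordinary category, without a dagger.
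\end{abstract}

\section{Introduction}

A Hilbert space is a rather elaborate object. It involves a particular field of scalars, an involution of that field, a positive definite form, and a complete metric. Anyone who wishes to explain its role in quantum physics has to obtain these ingredients from something simpler.

The deepest result in this direction is due to M.~P.~Sol\`er \cite{Sol,Hol}. A Hermitian space over an involutive skew field that is orthomodular and contains an infinite orthonormal sequence is a real, complex, or quaternionic Hilbert space. The analytic ingredients thus come for free once orthogonality is given. Her theorem underlies the description of the category of Hilbert spaces by Heunen and Kornell \cite{HeKo} and its variants \cite{LaTo,PaVe2}. It also underlies the work of Paseka and Vetterlein on dagger categories of orthosets \cite{PaVe1}, which is our point of departure. Di Meglio and Heunen obtain analytic completeness in a different way, from categorical limits \cite{DiHe}.

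In all these approaches, an involution is part of the data. It appears as a Hermitian form, as a symmetric orthogonality relation, or as a dagger. In each case, states are identified from the outset with the tests that verify them. The question arises whether this identification can be derived too.

For Banach spaces there is a well-known answer. Kakutani and Mackey recognised the Hilbert spaces by an orthocomplementation of the closed subspaces \cite{KaMa}, and Lindenstrauss and Tzafriri showed that the mere existence of complements suffices \cite{LiTz}. But here the scalars and a complete norm are presupposed, and without them the existence of complements says little. Over every skew field there are infinite-dimensional dual pairs in which all closed subspaces are complemented, as Mackey and Ornstein already knew \cite{Mac,Orn}.

In this paper we show that both kinds of assumptions can be dropped at once. We replace them with the property that makes Hilbert spaces useful for the description of symmetries, namely complete reducibility. Consider a linear space over a field, together with a space of linear functionals and an infinite system of coordinates. The permutations that move finitely many coordinates then act on the space. Our condition is that every closed subspace invariant under a group of such permutations is the image of a projection commuting with the group. The main result, Theorem~\ref{thm:main}, says: {\it under this condition, the field is $\Reals$ or $\Complexes$, and the vectors as well as the functionals are exactly the square-summable families.} The same holds over an arbitrary skew field, with $\Quaternions$ as the third possibility, if scalar matrices are counted among the symmetries.

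Thus, of all the properties of the assignment $M \mapsto M^\perp$, only its covariance is needed. It need not be involutive, nor need it reverse inclusions. Our proof does not use Sol\`er's Theorem and in fact yields it in full generality (Corollary~\ref{cor:Soler}). We also obtain a description of the bounded operators as an abstract ring (Corollary~\ref{cor:ring}) and axioms for the category of Hilbert spaces that mention neither a dagger nor a tensor product (Theorems~\ref{thm:category} and~\ref{thm:complex}).

We proceed in two stages. Our projections are in general not unique, so that their entries cannot be computed. In the first stage we therefore use subspaces with so many symmetries that the projection is unique. This produces a notion of boundedness, infinite sums, and the real numbers. The stage has a counterpart in the work of Wilbur, Gross, and Keller that led to Sol\`er's Theorem; see \cite{Hol}. It also borrows three devices from Banach space theory: uniform bounds for projections are obtained by treating many subspaces at once \cite{DDS}, Hadamard matrices serve as test objects \cite{Sob}, and translation invariance determines a projection \cite{Rud}. In the second stage we show that there are no further scalars. Here we have to work with unknown projections. We show that suitable averages of their entries nonetheless converge, and the limits give rise to a norm.

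Section~\ref{sec:pairs} introduces dual pairs and our hypotheses. The first stage occupies Sections~\ref{sec:admissible} and~\ref{sec:reals}, and the second one Section~\ref{sec:scalars}. In Section~\ref{sec:main}, we prove the main theorem. Section~\ref{sec:categories} is devoted to categories.

\section{Dual pairs}
\label{sec:pairs}

Throughout, $F$ is a sfield, that is, a skew field, and $\Naturals = \{0,1,\ldots\}$.

\begin{definition}
A {\it dual pair} over $F$ consists of a right $F$-space $V$, a left $F$-space $W$, and a biadditive map $W \times V \to F$, $(w,v) \mapsto wv$. We require that $(\alpha w)(v\beta) = \alpha(wv)\beta$ for $\alpha, \beta \in F$, and that no non-zero element of either space annihilates the other space.

A {\it coordinate system} is a family of elements $e_i \in V$ and $f_i \in W$, $i \in \Omega$, with $f_i e_j = \delta_{ij}$, such that each $v \in V$ is determined by its coordinates $v_i = f_i v$ and each $w \in W$ is determined by its coordinates $w_i = w e_i$.
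\end{definition}

We regard the elements of $V$ as columns and those of $W$ as rows. Nothing is assumed about which columns and rows occur, or about how $wv$ depends on the coordinates.

A subspace of $V$ is {\it closed} if it has the form $Y^\perp = \{ v \in V \colon wv = 0 \text{ for all } w \in Y \}$, where $Y \subseteq W$. In particular, any system of linear equations, each involving finitely many coordinates, defines a closed subspace.

An {\it operator} is a linear map $T \colon V \to V$ such that for each $w \in W$ there is a $wT \in W$ with $(wT)v = w(Tv)$ for all $v$. A {\it projection} is an idempotent operator. For $v \in V$ and $w \in W$, we have the operator $vw \colon u \mapsto v(wu)$. An operator $T$ is determined by its matrix $(f_i T e_j)_{i,j}$. Indeed, if the matrix vanishes, then $f_i T = 0$ for all $i$ and hence $T = 0$. The usual formula for the $(i,j)$ entry of a product $ST$ is valid whenever row $i$ of $S$ or column $j$ of $T$ has finite support. Until Section~\ref{sec:main}, we use it in these cases only.

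A permutation $\sigma$ of $\Omega$ is {\it finitary} if it moves finitely many elements. We identify it with the operator $1 + \sum_i (e_{\sigma(i)} - e_i) f_i$. An operator whose matrix is $(\lambda \delta_{ij})_{i,j}$ for some $\lambda \in F$ is called a {\it homothety}.

We fix a ring $\R$ of operators containing the identity and all operators $vw$. The reader may think of the ring of all operators; the more general setting is needed for the applications. Our hypotheses are the following.
\begin{itemize}
\item[\rm (M)] Every closed subspace $M$ is the image of a projection in $\R$ that commutes with all finitary permutations mapping $M$ into itself.
\item[\rm (M$'$)] Every closed subspace $M$ is the image of a projection in $\R$ that commutes with all finitary permutations and all homotheties in $\R$ mapping $M$ into itself.
\end{itemize}
The letter refers to Maschke. For algebras of Hilbert space operators, the existence of invariant complements is known as the reduction property \cite{Gif}. If $F$ is commutative, homotheties commute with all operators and the two conditions coincide.

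\begin{example} \label{ex:Hilbert}
Let $F \in \{\Reals, \Complexes, \Quaternions\}$. Let $V$ and $W$ consist of the square-summable columns and rows indexed by $\Omega$, and put $wv = \sum_i w_i v_i$. We call this the {\rm Hilbert pair}. Its closed subspaces are the usual ones and, by the closed graph theorem, its operators are the bounded linear maps. If $T$ is a finitary permutation or a homothety, its Hilbert space adjoint is a real polynomial in $T$. Hence $T$ commutes with the orthogonal projection onto any closed subspace that it maps into itself. Thus {\rm (M$'$)} holds for the ring of all operators.
\end{example}

\begin{example} \label{ex:discrete}
Let $F$ be any field of characteristic $0$, let $V$ consist of the finitely supported columns, and let $W$ consist of all rows. Then every subspace is closed and every linear map is an operator. By averaging, a subspace invariant under a finite group has an invariant complement. Hence the finite groups alone do not single out the Hilbert pairs.
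\end{example}

\section{Admissible matrices}
\label{sec:admissible}

In this and the next two sections, we assume that $\Omega$ is infinite and that (M) holds. Our first task is to find enough elements of $\R$.

A {\it partial permutation matrix} is a matrix with entries $0$ and $1$ and with at most one $1$ in each row and column. We write $\one_S$ for the indicator column of a set $S$. A set $S \subseteq \Omega$ is a {\it moiety} if $|S| = |\Omega \setminus S|$.

\begin{lemma} \label{lem:permutations}
\begin{itemize}
\item[\rm (i)] $F$ has characteristic $0$.
\item[\rm (ii)] Every permutation matrix indexed by $\Omega$ is the matrix of an element of $\R$.
\item[\rm (iii)] So is every partial permutation matrix, and so is $\frac12$ times the identity matrix.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): Let $S \subseteq \Omega$ have $p \geq 1$ elements and let $P$ be a projection onto $\one_S F$ according to (M). The permutations of $S$ fix the image of $P$ elementwise, so $Pe_i$ does not depend on $i \in S$. Hence $p \, Pe_i = \one_S \neq 0$.

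Ad (ii): Every permutation is a product of two involutions, so let $\sigma$ be an involution. Let $P$ be a projection onto $\{ v \colon v_i = v_{\sigma(i)} \text{ for all } i \}$ according to (M). The transposition of $i$ and $\sigma(i)$ fixes this subspace elementwise. Hence $Pe_i = Pe_{\sigma(i)} = \frac12(e_i + e_{\sigma(i)})$, and $2P-1$ has the required matrix.

Ad (iii): Let $S$ be a moiety. We claim that $\one_S \notin V$. Otherwise, (M) applied to the closed subspace $\one_S F$ yields a $w \in W$ that is constant on $S$ and satisfies $w\one_S = 1$. Then $w$ is fixed by all permutations of $S$. Partition $S$ into three sets $S_1, S_2, S_3$ of cardinality $|\Omega|$. Any two of the sets $S_1$, $S_2$, $S_3$, $S_1 \cup S_2$ differ by a permutation of $S$. They are moieties, so their indicators are in $V$ by part (ii), and $w$ takes on all four the same value $c$. Thus $c = 2c$ and $3c = 1$, a contradiction.

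Let now $Q$ be a projection according to (M) onto the subspace of vectors vanishing outside $S$. For $j \notin S$, the vector $Qe_j$ is fixed by all finitary permutations of $S$. It is therefore a multiple of $\one_S$ and hence $0$. So $Q$ is the coordinate projection $Q_S$.

Every subset of a moiety is an intersection of two moieties. Hence $\R$ contains all coordinate projections. A bijection between subsets of $\Omega$ is the disjoint union of four bijections whose domains and ranges are contained in moieties. Each of these extends to a permutation, and the first assertion follows. Finally, let $\sigma$ be an involution exchanging $S$ and $S' = \Omega \setminus S$, and let $P$ be as in part (ii). Then $Q_S P Q_S + Q_{S'} P Q_{S'} = \frac12$.
\end{proof}

By an {\it index set}, we mean a set of cardinality at most $|\Omega|$. Let $A$ and $B$ be index sets. An $A \times B$ matrix is called {\it admissible} if, after embedding $A$ and $B$ into $\Omega$ and filling up with zeros, it is the matrix of an element of $\R$. Admissible matrices are multiplied by composing the operators. By Lemma~\ref{lem:permutations}, none of this depends on the embeddings. The multiplication is associative and biadditive. The admissible columns and rows indexed by $A$ form a dual pair $V(A)$, $W(A)$, which for $A = \Omega$ is the original one.

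A {\it signed permutation} of $A$ is the product of a finitary permutation and a change of sign of finitely many coordinates.

\begin{lemma} \label{lem:signed}
Every closed subspace $M$ of $V(A)$ is the image of an admissible projection that commutes with all signed permutations mapping $M$ into itself. Under {\rm (M$'$)}, we may require in addition that its entries commute with each $\lambda \in F$ such that $\lambda M \subseteq M$ and the homothety $\lambda$ belongs to $\R$.
\end{lemma}

\begin{proof}
Embed $A \times \{+,-\}$ into $\Omega$. Let $J$ be the admissible matrix sending $e_a$ to $e_{(a,+)} - e_{(a,-)}$ and put $J' = \frac12 J\tr$. Then $J'J = 1$, and $JM = \{ v \in V \colon JJ'v = v, \; J'v \in M \}$ is closed. Let $P$ be a projection onto $JM$ according to our hypothesis. Then $J'PJ$ is a projection onto $M$.

A signed permutation $g$ corresponds to a finitary permutation $\hat g$ of $A \times \{+,-\}$ such that $Jg = \hat g J$ and $J' \hat g = g J'$. If $gM \subseteq M$, then $\hat g$ commutes with $P$ and hence $g$ commutes with $J'PJ$. The same argument applies to homotheties.
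\end{proof}

Direct sums provide a substitute for the missing norm.

\begin{definition}
A {\it block} is a finite matrix over $F$. A set $\B$ of blocks is {\it bounded} if the direct sum of every family of at most $|\Omega|$ elements of $\B$, repetitions being allowed, is admissible.
\end{definition}

Subsets and finite unions of bounded sets are bounded. The sums of two elements of a bounded set form a bounded set, and so do the products of two elements, as far as they are defined. The same is true of the direct sums of any finite number of elements. The finite partial permutation matrices, with arbitrary signs attached to their entries, form a bounded set. Consequently, so do the submatrices of the elements of a bounded set. We use these rules without comment.

Scalars are regarded as $1 \times 1$ blocks. Thus $\lambda \in F$ is bounded if and only if $\R$ contains the homothety $\lambda$. The bounded scalars form a subring of $F$ containing $\frac12$.

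\begin{lemma} \label{lem:blocks}
For $n \in \Naturals$, let $A_n$ be a finite set and $M_n$ a subspace of the column space $F^{A_n}$. Then there is a bounded set of projections $P_n$ onto $M_n$ such that $P_n$ commutes with all signed permutations mapping $M_n$ into itself.

Assume that {\rm (M$'$)} holds and that $t$ is a bounded scalar with $tM_n \subseteq M_n$ for all $n$. Then the entries of the $P_n$ may be taken to commute with $t$.
\end{lemma}

\begin{proof}
Let $A$ be the disjoint union of the sets $A_n \times \{i\}$, where $n \in \Naturals$ and $i \in \Omega$. Let $M$ consist of those $v \in V(A)$ whose restriction to each $A_n \times \{i\}$ lies in $M_n$. Let $P$ be given by Lemma~\ref{lem:signed}. Since $P$ commutes with the change of sign on each $A_n \times \{i\}$, it is a direct sum of projections $P_{n,i}$ onto $M_n$. Since $P$ commutes with the exchange of two copies of $A_n$, the block $P_n = P_{n,i}$ does not depend on $i$. The direct sum of any family of at most $|\Omega|$ of these blocks is a submatrix of $P$ and hence admissible. The commutation properties are inherited from $P$.
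\end{proof}

We denote the Euclidean norm by $\|\cdot\|$. A block is {\it dyadic} if its entries are in ${\mathbb Z}[\frac12]$.

\begin{lemma} \label{lem:columns}
For any $C > 0$, the finite dyadic columns and rows of norm at most $C$ form a bounded set.
\end{lemma}

\begin{proof}
Let $H_1$ be the $4 \times 4$ matrix with $-\frac12$ on the diagonal and $\frac12$ elsewhere. Let $H_k$ be its $k$-th tensor power, indexed by the group $G_k = ({\mathbb Z}/2)^{2k}$. Then $H_k^2 = 1$ and $H_k$ commutes with the translations of $G_k$. Hence $H_k \chi = \pm\chi$ for every character $\chi \colon G_k \to \{1,-1\}$.

Let $M_k$ be spanned by the characters fixed by $H_k$, and let $P_k$ be as in Lemma~\ref{lem:blocks}. As $P_k$ commutes with the translations, we have $P_k \chi \in \chi F \cap M_k$ for every character $\chi$. It follows that $H_k = 2P_k - 1$, so the $H_k$ form a bounded set. All entries of $H_k$ are $\pm 2^{-k}$. Let $c_k$ be the column with $4^k$ entries equal to $2^{-k}$. We conclude that the $c_k$ and $c_k\tr$ form a bounded set.

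Let $x \neq 0$ be a dyadic column with $\|x\|^2 \leq \frac12$. Disregarding signs and zero entries, we may write $x_j = 2^{-k} m_j$ with positive integers $m_j$. Choose $l_j$ such that $m_j \leq 2^{l_j} < 2m_j$ and put $n_j = 2^{l_j} m_j$. Then $n_j \leq 4^{l_j}$ and $\sum_j n_j \leq 2\sum_j m_j^2 \leq 4^k$. Hence there is a partial permutation matrix $\theta$ that places, for each $j$, exactly $n_j$ coordinates of $c_k$ into a group of $4^{l_j}$ coordinates. We get
\[ x \;=\; \Big( \bigoplus_j c_{l_j}\tr \Big) \, \theta \, c_k. \]
So these columns form a bounded set, and so do the corresponding rows. Multiplication by a fixed power of $2$ gives the general case.
\end{proof}

We now construct the first vector of infinite support. Let $\gamma$ be the column $(2^{-m})_{m \in \Naturals}$. For an index set $A$, let $\Gamma_A$ be the $(A \times \Naturals) \times A$ matrix that is the direct sum of copies of $\gamma$.

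\begin{lemma} \label{lem:gamma}
$\Gamma_A$ and $\Gamma_A\tr$ are admissible.
\end{lemma}

\begin{proof}
By an interval of level $k \geq 1$, we mean a subset $D = \{a\} \times [\,n2^k, (n+1)2^k)$ of $A \times \Naturals$. Let $h_D$ be its Haar function, which is $1$ on the first half of $D$, $-1$ on the second half, and $0$ elsewhere. Let $\tau_D$ be the permutation exchanging the two halves by translation. Up to sign, $\tau_D$ permutes the Haar functions of each level. Hence it preserves
\[ M \;=\; \{ v \in V(A \times \Naturals) \colon h_E\tr v = 0 \text{ for all intervals $E$ of odd level} \}. \]
Let $P$ be a projection onto $M$ according to Lemma~\ref{lem:signed}.

The $\tau_E$ with $E \subsetneq D$ generate a group that is transitive on each half of $D$. A column or row that is fixed by this group and negated by $\tau_D$ is thus a multiple of $h_D$ or $h_D\tr$. This applies to $Ph_D$ and $h_D\tr P$, and the two factors coincide because $(h_D\tr P) h_D = h_D\tr (P h_D)$. As $h_D \in M$ exactly if the level is even, the factor is $1$ for even level and $0$ for odd level.

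For $a \in A$ and $m \in \Naturals$, let $z_{a,m}$ be the column that is $2^{-m}$ on $\{a\} \times [4^m, 2 \cdot 4^m)$, is $-2^{-m}$ on $\{a\} \times [2 \cdot 4^m, 3 \cdot 4^m)$, and is $0$ elsewhere. Its entries sum to $0$, so it has the finite Haar expansion $\sum_D |D|^{-1} (h_D\tr z_{a,m}) h_D$. Applying $P$ deletes the terms of odd level. Among the remaining non-zero terms, only the one with $D = \{a\} \times [0, 4^{m+1})$ involves a point of $A \times \{0\}$. Its coefficient is $4^{-m-1} \cdot 2^{m+1}$. Hence
\[ f_{(b,0)} \, P \, z_{a,m} \;=\; 2^{-m-1} \delta_{ab}, \qquad \text{and likewise} \qquad z_{a,m}\tr \, P \, e_{(b,0)} \;=\; 2^{-m-1} \delta_{ab}. \]
The $z_{a,m}$ have disjoint supports and norm $\sqrt 2$. By Lemma~\ref{lem:columns}, the matrix $Z$ with these columns is admissible, and so is $Z\tr$. Let $\iota$ be the matrix of the injection $a \mapsto (a,0)$. Then $\Gamma_A = 2 Z\tr P \iota$ and $\Gamma_A\tr = 2 \iota\tr P Z$.
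\end{proof}

\section{Limits and the real numbers}
\label{sec:reals}

Given blocks $T_\alpha$ and positive rationals $\epsilon_\alpha$, we write $T_\alpha = O(\epsilon_\alpha)$ if the set of all $\epsilon_\alpha^{-1} T_\alpha$ is bounded. Such a statement is always meant uniformly in all indices that occur. We say that a sequence $(T_k)$ {\it converges} to $T$ if $T - T_k = O(2^{-k})$. This is a version of Mackey convergence with a fixed rate.

For a bounded sequence of $A \times B$ blocks $U_k$, we define
\[ \Sigma(U_0, U_1, \ldots) \;=\; \Gamma_A\tr \, \Big( \bigoplus_k U_k \Big) \, \Gamma_B. \]
This block will play the role of $\sum_k 4^{-k} U_k$.

\begin{lemma} \label{lem:limits}
\begin{itemize}
\item[\rm (i)] We have $\Sigma(U_0, U_1, \ldots) = U_0 + \frac14 \Sigma(U_1, U_2, \ldots)$. The values of $\Sigma$ on all sequences from a given bounded set form a bounded set.
\item[\rm (ii)] If a block $T$ satisfies $T = O(2^{-k})$, where $k$ ranges over $\Naturals$, then $T = 0$. Hence limits are unique.
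\item[\rm (iii)] For every bounded set $\B$ there is a bounded set $\B'$ with the following property. If $T_{k+1} - T_k \in 2^{-k}\B$ for all $k$, then there is a block $T$ such that $T - T_k \in 2^{-k}\B'$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): Let $\iota$ and $s$ be the matrices of $a \mapsto (a,0)$ and $(a,k) \mapsto (a,k+1)$. Comparing entries, we see that
\begin{equation} \label{fml:recursion}
\Gamma \;=\; \iota + \tfrac12 s\Gamma, \qquad \Gamma\tr \;=\; \iota\tr + \tfrac12 \Gamma\tr s\tr.
\end{equation}
For $U = \bigoplus_k U_k$, we have $\iota\tr U \iota = U_0$, $\;\iota\tr U s = 0$, $\;s\tr U \iota = 0$, and $s\tr U s = \bigoplus_k U_{k+1}$. This gives the formula.

Consider a family of at most $|\Omega|$ sequences $(U_{\alpha,k})_k$ of $A_\alpha \times B_\alpha$ blocks from a bounded set. Let $A$ and $B$ be the disjoint unions of the $A_\alpha$ and the $B_\alpha$. Then $\Gamma_A\tr (\bigoplus_{\alpha,k} U_{\alpha,k}) \Gamma_B$ is admissible. The matrices $\Gamma$ and $\Gamma\tr$ commute with the inclusions of the summands and with their transposes. Hence the $(\alpha,\beta)$ block of this product is $\Sigma(U_{\alpha,0}, U_{\alpha,1}, \ldots)$ if $\alpha = \beta$, and $0$ otherwise.

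Ad (ii): We use an Eilenberg swindle. The block $X = \Sigma(T, 4T, 16T, \ldots)$ is defined, and $X = T + X$ by part (i).

Ad (iii): The blocks $U_k = 4^k(T_{2k+2} - T_{2k})$ lie in $\B + \frac12\B$. Put $T = T_0 + \Sigma(U_0, U_1, \ldots)$. By part (i), $T - T_{2k} = 4^{-k} \Sigma(U_k, U_{k+1}, \ldots)$. This proves the assertion for even indices, and subtracting $T_{2k+1} - T_{2k}$ gives it for odd ones.
\end{proof}

The limit of a bounded convergent sequence is bounded. It follows in the usual way that limits of bounded sequences are compatible with sums and products.

\begin{proposition} \label{prop:reals}
\begin{itemize}
\item[\rm (i)] Every element of $F$ has the form $\alpha\beta^{-1}$ with bounded scalars $\alpha$ and $\beta$.
\item[\rm (ii)] There is an embedding $\phi$ of the field $\Reals$ into the centre of $F$ with the following property: if $x_k$ are dyadic rationals with $\sup_k 2^k|x - x_k| < \infty$, then $(x_k)$ converges to $\phi(x)$. We identify $x$ with $\phi(x)$.
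\item[\rm (iii)] The finite real columns and rows of norm at most $1$ form a bounded set.
\item[\rm (iv)] If $\B \subseteq F$ is bounded, so is the set of all finite sums $\sum_j \lambda_j b_j$ with $b_j \in \B$, $\lambda_j \in \Reals$, and $\sum_j |\lambda_j| \leq 1$.
\end{itemize}
\end{proposition}

\begin{proof}
Ad (i): Apply Lemma~\ref{lem:blocks} to the line spanned by $(1,\lambda)\tr$. A non-zero column of the projection has the form $(\beta, \lambda\beta)\tr$ with $\beta \neq 0$.

Ad (ii): By Lemma~\ref{lem:columns}, $x_{k+1} - x_k = O(2^{-k})$. So $(x_k)$ has a limit $\phi(x)$, which does not depend on the approximating sequence. The map $\phi$ preserves $1$, sums, and products and is therefore an embedding. For a bounded scalar $\lambda$, we have $\lambda\phi(x) - \phi(x)\lambda = O(2^{-k})$, so $\lambda$ commutes with $\phi(x)$. By part (i), $\phi(x)$ is central.

Ad (iii): Given such a column or row $x$, choose dyadic $x_k$ with $x_0 = 0$ and $\|x - x_k\| \leq 2^{-k}$. Then $(x_k)$ converges to $x$, and the claim follows from Lemmas~\ref{lem:columns} and~\ref{lem:limits}(iii).

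Ad (iv): The sum is the product of a real row with entries $\pm\sqrt{|\lambda_j|}$, the block $\bigoplus_j b_j$, and the real column with entries $\sqrt{|\lambda_j|}$.
\end{proof}

From now on, we use the notation $O(\epsilon)$ for arbitrary positive reals. By part (iv), it obeys the familiar rules. In particular, a sum of terms $O(\epsilon_j)$ is $O(\sum_j \epsilon_j)$, regardless of the number of terms.

\section{The scalar sfield}
\label{sec:scalars}

We know that $F$ contains $\Reals$ and is in a certain sense complete. This alone does not exclude fields like $\Reals(t)$ or $\Reals((t))$. We now exploit the projections onto arbitrary lines.

\begin{definition}
Let $D$ be a subsfield of $F$ containing $\Reals$. We call $D$ {\it tame} if, for every countable set of non-zero finite columns $x$ over $D$, there are rows $y_x$ over $D$ such that $y_x x = 1$ and the blocks $x y_x$ form a bounded set.
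\end{definition}

\begin{lemma} \label{lem:tame}
$F$ is tame. Under {\rm (M$'$)}, so is the centraliser of any bounded scalar.
\end{lemma}

\begin{proof}
A projection onto $xF$ has the form $xy$, where $yx = 1$. If the entries of $x$ and of $xy$ lie in a subsfield, so do those of $y$. If $t$ commutes with the entries of $x$, then $t\,xF \subseteq xF$. Hence both assertions follow from Lemma~\ref{lem:blocks}.
\end{proof}

For the rest of this section, $D$ is tame and $K$ is its centre. All families are countable families in $D$, and we often suppress their indices.

\begin{lemma} \label{lem:estimates}
\begin{itemize}
\item[\rm (i)] For any family $a$, there are families $y$ and $z$ such that $y + za = 1$ and $y$, $z$, $ay$, $az$ are $O(1)$.
\item[\rm (ii)] Let $(a_\alpha)$ be such that $a_\alpha x_\alpha a_\alpha = O(1)$ for every bounded family $(x_\alpha)$. Then $a_\alpha = O(1)$.
\item[\rm (iii)] Consider families $s \in K$, $u \in D$, and $m \in \Naturals \setminus \{0\}$ such that $u = O(1)$ and $s^m u = O(1)$. Then $s^j u = O(m)$ for $0 \leq j \leq m$.
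\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): This is tameness for the columns $(1,a)\tr$.

Ad (ii): With $y$ and $z$ as in part (i), we have $a = ay + aza$.

Ad (iii): Tameness for the columns $(1, s, \ldots, s^m)\tr$ yields $y_0, \ldots, y_m$ such that $\sum_i y_i s^i = 1$ and $s^l y_i = O(1)$ for $0 \leq i, l \leq m$. We have $s^j u = \sum_i s^{i+j} y_i u$. The $i$-th term is $(s^{i+j}y_i)u$ if $i+j \leq m$, and $(s^{i+j-m}y_i)(s^m u)$ otherwise. So each of the $m+1$ terms is $O(1)$.
\end{proof}

The element $y$ in part (i) may be thought of as a cut-off function, close to $1$ where $a$ is small and close to $0$ where $a$ is large. Passing to a high power of $a$ makes the transition sharp, but we have no control over $y$ within the transition. We therefore average over its position. The next lemma, which is the core of the proof, shows that the averages converge.

We put $N_k = 4^k$ and $m_k = N_k^2$.

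\begin{lemma} \label{lem:averaging}
Let $r$ range over a countable subset of $K \setminus \{0\}$. There are $g_k(r) \in D$ and $g(r) \in F$ such that, uniformly in $r$ and $k$,
\begin{align*}
g_k(r) &= O(1), & g(r) - g_k(r) &= O(2^{-k}), \\
(r/2)^{m_k} \, g_k(r) &= O(1), & r^{-m_k} \, (1 - g_k(r)) &= O(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $R_k = \{ 1 + i/N_k \colon 0 \leq i < N_k \}$. We apply Lemma~\ref{lem:estimates}(i) to all the central elements $(r/\rho)^{m_k}$, where $\rho \in R_k$. We get elements $y_{k,\rho}$, depending on $r$, such that
\begin{equation} \label{fml:cutoff}
y_{k,\rho} = O(1), \qquad (r/\rho)^{m_k} \, y_{k,\rho} = O(1), \qquad (\rho/r)^{m_k} \, (1 - y_{k,\rho}) = O(1).
\end{equation}
Let $g_k(r)$ be the arithmetic mean of the $y_{k,\rho}$, $\rho \in R_k$. Since $1 \leq \rho \leq 2$, the three estimates not involving $g(r)$ follow from (\ref{fml:cutoff}). By Lemma~\ref{lem:limits}(iii), it remains to show that $d = g_{k+1}(r) - g_k(r)$ is $O(2^{-k})$.

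We write $N = N_k$ and $m = m_k$. For $\rho \in R_{k+1}$, let $\bar\rho$ be the largest element of $R_k$ not exceeding $\rho$. Then $d$ is the mean of the elements
\[ \delta_\rho \;=\; y_{k+1,\rho} - y_{k,\bar\rho} \;=\; (1 - y_{k,\bar\rho}) - (1 - y_{k+1,\rho}), \qquad \rho \in R_{k+1}. \]
As $m_{k+1} = 16m$, Lemma~\ref{lem:estimates}(iii) shows that $(r/\rho)^m y_{k+1,\rho}$ and $(\rho/r)^m (1 - y_{k+1,\rho})$ are $O(m)$. Together with (\ref{fml:cutoff}) and $\bar\rho \leq \rho$, this gives
\[ \delta_\rho = O(1), \qquad (r/\rho)^m \, \delta_\rho = O(m), \qquad (\bar\rho/r)^m \, \delta_\rho = O(m). \]

Let $x = x_{r,k}$ be any bounded family in $D$. Let $\rho, \sigma \in R_{k+1}$ be such that $\sigma \geq \rho + 2/N$. Then $\bar\sigma/\rho \geq 1 + \frac1{2N}$, and Bernoulli's inequality gives $(\bar\sigma/\rho)^m \geq (3/2)^N$. Since $r$ is central in $D$, we get
\[ \delta_\rho \, x \, \delta_\sigma
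\;=\; (\rho/\bar\sigma)^m \, \big[ (r/\rho)^m \delta_\rho \big] \, x \, \big[ (\bar\sigma/r)^m \delta_\sigma \big]
\;=\; O\big( N^4 (2/3)^N \big) \;=\; O(1/N). \]
In the same way, $\delta_\sigma x \delta_\rho = O(1/N)$. For a given $\rho$, at most $15$ of the $4N$ elements $\sigma \in R_{k+1}$ satisfy $|\rho - \sigma| < 2/N$, and for these we have $\delta_\rho x \delta_\sigma = O(1)$. Taking the mean over all pairs $(\rho,\sigma)$, we obtain $dxd = O(1/N) = O(4^{-k})$. Now Lemma~\ref{lem:estimates}(ii), applied to the family $2^k d$, shows that $d = O(2^{-k})$.
\end{proof}

We recall the real Gelfand--Mazur Theorem: a division algebra over $\Reals$ that carries a submultiplicative norm, complete or not, is isomorphic to $\Reals$, $\Complexes$, or $\Quaternions$ \cite[\S14]{BoDu}.

\begin{theorem} \label{thm:centre}
The centre $K$ of a tame subsfield is, as an $\Reals$-algebra, isomorphic to $\Reals$ or $\Complexes$.
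\end{theorem}

\begin{proof}
Let us call a real number $\rho > 0$ a {\it bound} for $r \in K$ if there is a bounded sequence $(h_k)$ in $D$ that converges to a non-zero element of $F$ and satisfies $(r/\rho)^{m_k} h_k = O(1)$. Any larger number is then a bound as well. Let $\nu(r) \in [0,\infty]$ be the infimum of the bounds for $r$. Clearly, $\nu(0) = 0$ and $\nu(\lambda r) = |\lambda| \, \nu(r)$ for real $\lambda \neq 0$. We shall show that $\nu$ is a submultiplicative norm.

Let $\rho$ and $\sigma$ be bounds for $r$ and $s$, witnessed by $(h_k)$ and $(h'_k)$. As $F$ is a sfield, $(h_k h'_k)$ converges to a non-zero element. It witnesses that $\rho\sigma$ is a bound for $rs$. Moreover, with $m = m_k$, Lemma~\ref{lem:estimates}(iii) gives
\[ (r+s)^m h_k h'_k
\;=\; \sum_{j=0}^m \binom mj \rho^j \sigma^{m-j} \big[ (r/\rho)^j h_k \big] \big[ (s/\sigma)^{m-j} h'_k \big]
\;=\; O\big( m^2 (\rho+\sigma)^m \big). \]
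Hence any number greater than $\rho + \sigma$ is a bound for $r+s$. Note also that no $\rho < 1$ is a bound for $1$, because $h_k = O(\rho^{m_k})$ implies that $(h_k)$ converges to $0$.

Next, let $s$ belong to a set to which Lemma~\ref{lem:averaging} is applied. If $g(s) = 1$, then the sequence $(g_k(s))$ witnesses that $2$ is a bound for $s$. If $g(s) \neq 1$, then $(1 - g_k(s))$ witnesses that $1$ is a bound for $s^{-1}$.

Assume that $r \neq 0$ and $\nu(r) = 0$. We apply Lemma~\ref{lem:averaging} to the elements $nr$, $n = 1, 2, \ldots$ Each of them has the bound $\frac12$. Since $\frac12$ is not a bound for $1$, the number $1$ cannot be a bound for $(nr)^{-1}$. Hence $g(nr) = 1$ for all $n$. Put $n_k = 2^{k+1} m_k$ and $h_k = g_k(n_k r)$. Then $1 - h_k = O(2^{-k})$. By Lemma~\ref{lem:estimates}(iii), $(n_k r/2) h_k = O(m_k)$, that is, $r h_k = O(2^{-k})$. By Lemma~\ref{lem:estimates}(i), there is a non-zero $c \in D$ such that $c$ and $rc$ are bounded. Thus
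\[ rc \;=\; rc \, (1 - h_k) + c \, (r h_k) \;=\; O(2^{-k}), \]
and $rc = 0$ by Lemma~\ref{lem:limits}(ii), a contradiction.

Finally, let $r \neq 0$. As $\nu(r^{-1}) > 0$, there is an $n$ such that $1$ is not a bound for $(r/n)^{-1}$. Then $2$ is a bound for $r/n$, so $\nu(r) < \infty$. We conclude that $\nu$ is a submultiplicative norm on the commutative division algebra $K$, and the assertion follows.
\end{proof}

\section{The characterisation of Hilbert spaces}
\label{sec:main}

Once the scalars are known, we can identify the vectors and the operators. We use Frobenius' Theorem in the following form: a division algebra over $\Reals$ all of whose elements are algebraic is isomorphic to $\Reals$, $\Complexes$, or $\Quaternions$.

\begin{proposition} \label{prop:identification}
Let $\Omega$ be infinite and let {\rm (M)} hold. Assume that every bounded scalar is algebraic over $\Reals$.
\begin{itemize}
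\item[\rm (i)] The $\Reals$-algebra $F$ is one of $\Reals$, $\Complexes$, or $\Quaternions$, and $(V,W)$ is the Hilbert pair.
\item[\rm (ii)] $\R$ consists of all bounded linear maps of the Hilbert space $V$.
\end{itemize}
\end{proposition}

\begin{proof}
Ad (i): The bounded scalars form an algebraic $\Reals$-subalgebra of $F$, which is hence a sfield. By Proposition~\ref{prop:reals}(i), it equals $F$. So $F$ is one of $\Reals$, $\Complexes$, or $\Quaternions$. Decomposing into real components, we see from Proposition~\ref{prop:reals}(iii) that the finite columns and rows over $F$ of norm at most $1$ form a bounded set.

Let $x$ be a square-summable column and $w$ a square-summable row. Choose disjoint finite sets $A_k$, $k \in \Naturals$, covering both supports, such that the restrictions $x_k$ and $w_k$ to $A_k$ have norm at most $C2^{-k}$ for some constant $C$. Then $x = (\bigoplus_k 2^k x_k) \gamma$ belongs to $V$ and $w = \gamma\tr (\bigoplus_k 2^k w_k)$ belongs to $W$. Moreover, $wx = \Sigma(w_0x_0, 4w_1x_1, 16w_2x_2, \ldots)$. By Lemma~\ref{lem:limits}(i), the partial sums of $\sum_k w_k x_k$ converge in our sense to $wx$. They also converge in our sense to the ordinary sum of the series, so the two agree.

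Assume that some $v \in V$ is not square-summable. Then there are disjoint finite sets $A_k$ such that the restriction $v_k$ of $v$ to $A_k$ has norm at least $2^k$. Choose rows $u_k$ of norm at most $1$ with $u_k v_k = 2^k$. Applying $\bigoplus_k u_k$, we find that the column $\xi = (2^k)_k$ is admissible. But (\ref{fml:recursion}) gives $\gamma\tr\xi = 1 + \frac12 \gamma\tr(2\xi) = 1 + \gamma\tr\xi$, a contradiction. The argument for $W$ is symmetric.

Ad (ii): By part (i), admissible matrices are continuous linear maps between Hilbert spaces, composed in the usual way. In particular, a bounded set of blocks is bounded in the operator norm. We first show the converse.

Let $T$ range over a countable set of blocks that is, for each format, a dense subset of the unit ball. We apply Lemma~\ref{lem:blocks} to the graphs of all $T/n$, $n \geq 1$. We get a bounded set of projections
\[ \begin{pmatrix} X & Y \\ TX/n & TY/n \end{pmatrix}, \qquad \text{where } X + YT/n = 1. \]
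Let $C$ bound their norms and fix $n \geq 8C$. Then the blocks $TX$ form a bounded set $\B$, and $\|T - TX\| = \|TYT\|/n \leq \frac18$. So every block of norm at most $1$ is within $\frac14$ of an element of $\B$. By iteration, it has the form $\sum_k 4^{-k} U_k = \Sigma(U_0, U_1, \ldots)$ with $U_k \in \B$. By Lemma~\ref{lem:limits}(i), the blocks of norm at most $1$ form a bounded set.

Call a contraction of $V$ {\it elementary} if it is a direct sum of blocks along a partition of $\Omega$ into finite sets. We recall the standard fact that any contraction $T$ is within $\frac14$ of a sum of three elementary ones. Since all rows and columns of $T$ have countable support, $T$ is a direct sum along a partition into countable sets, and it suffices to treat one of these. Choose finite-rank coordinate projections $Q_0 \leq Q_1 \leq \ldots$ tending strongly to $1$ such that $(1-Q_{n+1})TQ_n$ and $Q_nT(1-Q_{n+1})$ have norm at most $2^{-n-4}$. With respect to $Q_0, Q_1 - Q_0, \ldots$, the block tridiagonal part of $T$ is then within $\frac14$ of $T$. It is the sum of the two compressions obtained by grouping consecutive blocks in pairs, minus the block diagonal part.

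By iteration, $T$ is the sum of three series $\sum_k 4^{-k} E_k$ with elementary contractions $E_k$. The matrix $\bigoplus_k E_k$ is admissible by what we have shown. Hence so is $\Gamma_\Omega\tr (\bigoplus_k E_k) \Gamma_\Omega = \sum_k 4^{-k} E_k$, and we conclude that $T \in \R$.
\end{proof}

We arrive at our main result.

\begin{theorem} \label{thm:main}
Let $(V,W)$ be a dual pair over a sfield $F$ with an infinite coordinate system. Let $\R$ be a ring of operators containing the identity and all operators $vw$. The following are equivalent:
\begin{itemize}
\item[\rm (a)] Condition {\rm (M$'$)} holds.
\item[\rm (b)] Condition {\rm (M)} holds and $F$ is algebraic over its centre.
\item[\rm (c)] $F$ can be identified with $\Reals$, $\Complexes$, or $\Quaternions$ in such a way that $(V,W)$, in the given coordinates, is the Hilbert pair and $\R$ consists of all bounded linear maps.
\end{itemize}
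Condition {\rm (M)} by itself implies that the centre of $F$ is isomorphic to $\Reals$ or $\Complexes$.
\end{theorem}

\begin{proof}
The last assertion holds by Lemma~\ref{lem:tame} and Theorem~\ref{thm:centre}.

(a) $\Rightarrow$ (c): A bounded scalar lies in the centre of its own centraliser. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:centre}, it is algebraic over $\Reals$. Hence Proposition~\ref{prop:identification} applies.

(b) $\Rightarrow$ (c): By Theorem~\ref{thm:centre}, the centre has degree at most $2$ over $\Reals$. So $F$ is algebraic over $\Reals$, and Proposition~\ref{prop:identification} applies again.

(c) $\Rightarrow$ (a), (b): See Example~\ref{ex:Hilbert}.
\end{proof}

We do not know whether the assumption on $F$ in (b) can be omitted. In the presence of a Hermitian form it is not needed, as we show next. Recall that a space $H$ with an anisotropic Hermitian form over an involutive sfield is {\it orthomodular} if $H = M + M^\perp$ whenever $M = M^{\perp\perp}$.

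\begin{corollary}[Sol\`er \cite{Sol}] \label{cor:Soler}
An orthomodular space $H$ containing an infinite orthonormal sequence is a Hilbert space over $\Reals$, $\Complexes$, or $\Quaternions$.
\end{corollary}

\begin{proof}
We write scalars on the right and denote the involution by $^*$. Let $(e_i)_{i \in \Omega}$ be an infinite maximal orthonormal family and put $V = \{ e_i \colon i \in \Omega \}^{\perp\perp}$. The form pairs $V$ with its conjugate space, and the $e_i$ provide a coordinate system. Let $\R$ be the ring of all operators. Finitary permutations are unitary and of finite order, so the orthogonal projections show that (M) holds.

Since $\R$ is closed under adjoints, the involution maps bounded subsets of $F$ to bounded subsets. It therefore preserves limits and fixes $\Reals$ elementwise.

Let $t = t^*$ and let $D$ be the centraliser of $t$. Then $D^* = D$. For a non-zero finite column $x$ over $D$, put $y_x = (x^*x)^{-1}x^*$, where $x^*$ is the conjugate transpose. The direct sum of at most $|\Omega|$ blocks $xy_x$ is the matrix of the orthogonal projection onto a closed subspace and hence admissible. So $D$ is tame, and by Theorem~\ref{thm:centre}, $\Reals[t]$ is $\Reals$ or $\Complexes$. In the latter case, there would be a $j = j^*$ with $j^2 = -1$, and $e_a + e_b j$ would be isotropic for $a \neq b$. Thus $t \in \Reals$.

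Every $\lambda \in F$ is consequently a root of the real polynomial $X^2 - (\lambda + \lambda^*)X + \lambda^*\lambda$. By Proposition~\ref{prop:identification}, $F$ is one of $\Reals$, $\Complexes$, or $\Quaternions$. The same polynomial shows that $^*$ is the standard conjugation, so $V$ is a Hilbert space. Finally, a non-zero $u \in V^\perp$ could be scaled such that $(u,u) = \pm1$. The positive sign contradicts maximality, and the negative sign makes $u + e_i$ isotropic. Hence $H = V$.
\end{proof}

A {\it Baer ring} is a ring in which the right annihilator of every subset is generated by an idempotent. The row- and column-finite matrices over any field are an example \cite{Mac,Orn,CCS}. The picture changes completely if the idempotents are required to respect permutations.

\begin{corollary} \label{cor:ring}
Let $\R$ be a unital ring with matrix units $e_{ij}$, $i, j \in \Omega$, where $\Omega$ is infinite. Assume that $e_{ii} \R e_{ii}$ is a commutative field, and that the set of all $e_{ii}$ has zero left and right annihilator. For a finitary permutation $\sigma$, put $u_\sigma = 1 + \sum_i (e_{\sigma(i)i} - e_{ii})$. Assume that every right annihilator $J$ is generated by an idempotent commuting with all $u_\sigma$ such that $u_\sigma J \subseteq J$. Then $\R$ is isomorphic to the ring of bounded linear maps of the real or complex Hilbert space $\ell^2(\Omega)$.
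\end{corollary}

\begin{proof}
Fix $o \in \Omega$. Then $V = \R e_{oo}$ and $W = e_{oo}\R$ form a dual pair with the coordinate system $e_i = e_{io}$, $f_i = e_{oi}$, and $\R$ acts faithfully on $V$. The right annihilator of a set $Y \subseteq W$ is $J = \{ T \in \R \colon TV \subseteq Y^\perp \}$. An idempotent generating $J$ has the image $Y^\perp = J \cap V$, and $u_\sigma Y^\perp \subseteq Y^\perp$ implies $u_\sigma J \subseteq J$. Hence (M) holds and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Categories without a dagger}
\label{sec:categories}

We finally dispense with the linear structure as well. Let $\Cat$ be a locally small category with a zero object, and let $I$ be an object of $\Cat$.

A {\it coordinate system} on an object $X$ consists of a jointly epic family $e_i \colon I \to X$ and a jointly monic family $f_i \colon X \to I$, $i \in \Omega$, such that $f_i \circ e_j$ is $\id_I$ for $i = j$ and zero otherwise. An endomorphism $s$ of $X$ is a {\it symmetry} of this system in either of two cases: there is a finitary permutation $\sigma$ such that $s \circ e_i = e_{\sigma(i)}$ for all $i$, or there is a $\lambda \colon I \to I$ such that $s \circ e_i = e_i \circ \lambda$ for all $i$.

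We consider the following hypotheses.
\begin{itemize}
\item[\rm (C1)] $\Cat$ has finite biproducts.
\item[\rm (C2)] $I$ is non-zero, and its non-zero endomorphisms are invertible.
\item[\rm (C3)] Every object $X$ has a coordinate system with the following property. Every family of pairs of morphisms $X \to I$ has a joint equaliser $m \colon M \to X$, and $m$ is the coprojection of a biproduct $X = M \oplus N$ such that $\id_M \oplus 0$ commutes with each symmetry $s$ for which $s \circ m$ factors through $m$.
\item[\rm (C4)] Some object is not a finite biproduct of copies of $I$.
\end{itemize}
Conditions (C1) and (C2) are dagger-free counterparts of (H1) and (H3') in \cite{PaVe1}, and (C4) corresponds to the assumption of infinite rank. Condition (C3) takes the place of the orthogonal decompositions required there in (H2).

\begin{example} \label{ex:category}
Let $F \in \{\Reals, \Complexes, \Quaternions\}$ and let $\kappa$ be an uncountable cardinal or the symbol $\infty$, which exceeds all cardinals. Let $\mathrm{Hil}_F^\kappa$ be the category of Hilbert spaces over $F$ of dimension less than $\kappa$ and bounded linear maps. With $I = F$, it fulfils {\rm (C1)--(C4)}. Indeed, by Example~\ref{ex:Hilbert}, any orthonormal basis has the property required in {\rm (C3)}.
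\end{example}

\begin{lemma} \label{lem:additive}
If {\rm (C1)} and {\rm (C3)} hold, then $\Cat$ is additive.
\end{lemma}

\begin{proof}
By (C1), the hom-sets are commutative monoids and composition is biadditive. We have to show that $\id_X$ has a negative. Let $\pi_1, \pi_2$ be the projections of $X \oplus X$. The diagonal $\Delta$ is the joint equaliser of the pairs $(f_i \circ \pi_1, f_i \circ \pi_2)$. By (C3), there are morphisms $p = (a \;\; b)$ and $q = (q_{kl})$ such that $p \circ \Delta = \id_X$ and $\Delta \circ p + q = \id_{X \oplus X}$. Thus $a + b = \id_X$, $\;b + q_{12} = 0$, and $a + q_{21} = 0$. Hence $\id_X + q_{12} + q_{21} = 0$.
\end{proof}

\begin{theorem} \label{thm:category}
$\Cat$ fulfils {\rm (C1)--(C4)} for some object $I$ if and only if $\Cat$ is equivalent to one of the categories $\mathrm{Hil}_F^\kappa$.
\end{theorem}

\begin{proof}
The ``if'' part is Example~\ref{ex:category}. Assume (C1)--(C4). By Lemma~\ref{lem:additive} and (C2), $F = \Hom(I,I)$ is a sfield. For each object $X$, we fix a coordinate system according to (C3). Composition makes $\Fun(X) = \Hom(I,X)$ and $\Hom(X,I)$ into a dual pair over $F$ with this coordinate system. As the $e_i$ are jointly epic, the additive functor $\Fun$ is faithful. So we may regard $\R = \Hom(X,X)$ as a ring of operators, and it contains all operators $vw$.

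For $Y \subseteq \Hom(X,I)$, let $m$ be the joint equaliser of the pairs $(w,0)$, $w \in Y$. Then $Y^\perp$ is the image of $\Fun(m)$. If a symmetry $s$ maps $Y^\perp$ into itself, then $w \circ s \circ m = 0$ for all $w \in Y$ by faithfulness, so $s \circ m$ factors through $m$. Hence (C3) implies (M$'$).

If the coordinate system of $X$ is finite, then $\sum_i e_i \circ f_i = \id_X$ and $X$ is a finite biproduct of copies of $I$. Otherwise, we call $X$ infinite. By (C4), there is an infinite object, and Theorem~\ref{thm:main} applies to each of them.

We have to check that the resulting embedding $\phi_X \colon \Reals \to F$ does not depend on the infinite object $X$. Let $X'$ be a further one. Then $Z = X \oplus X'$ is infinite too. Let $x \in \Reals$, choose dyadic $x_k$ with $|x - x_k| \leq 2^{-k}$, and put $\lambda_k = 2^k(\phi_X(x) - x_k)$. By Theorem~\ref{thm:main}, $X$ has a diagonal endomorphism with all the $\lambda_k$ among its eigenvalues. Hence $Z$ has an endomorphism with these eigenvalues, and so the $\lambda_k$ are bounded in the absolute value belonging to $Z$. This means that $\phi_X(x) = \phi_Z(x)$. Likewise, $\phi_{X'} = \phi_Z$.

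We may thus identify $F$ once and for all with $\Reals$, $\Complexes$, or $\Quaternions$. Each $\Fun(X)$ is then a Hilbert space whose continuous dual is $\Hom(X,I)$, and each of its bounded linear endomorphisms comes from $\Cat$. By the closed graph theorem, $\Fun(g)$ is bounded for every morphism $g$. Conversely, let $T \colon \Fun(X) \to \Fun(X')$ be a bounded linear map, where $X$ and $X'$ are arbitrary objects. Then $\Fun(\iota_{X'}) \, T \, \Fun(\pi_X) = \Fun(h)$ for an endomorphism $h$ of $X \oplus X'$, and $T = \Fun(\pi_{X'} \circ h \circ \iota_X)$. So $\Fun$ is full.

Finally, by (C3), every closed subspace of $\Fun(X)$ is isomorphic to some $\Fun(M)$. The dimensions of the spaces $\Fun(X)$ therefore form an initial segment of the cardinals, which contains $\aleph_0$. Hence $\Fun$ is an equivalence between $\Cat$ and $\mathrm{Hil}_F^\kappa$ for some $\kappa$.
\end{proof}

To obtain all complex Hilbert spaces, we strengthen (C4) and add a condition on square roots, modelled on (H5) in \cite{PaVe1}.
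\begin{itemize}
\item[\rm (C4$'$)] Every set is the index set of a coordinate system on some object.
\item[\rm (C5)] Every natural automorphism of the identity functor is the square of a natural automorphism.
\end{itemize}

\begin{theorem} \label{thm:complex}
$\Cat$ is equivalent to the category of complex Hilbert spaces and bounded linear maps if and only if it fulfils {\rm (C1)}, {\rm (C2)}, {\rm (C3)}, {\rm (C4$'$)}, and {\rm (C5)} for some object $I$.
\end{theorem}

\begin{proof}
The vectors of a coordinate system are linearly independent. Hence, in the presence of (C1)--(C3), condition (C4$'$) implies (C4), and it holds in $\mathrm{Hil}_F^\kappa$ exactly if $\kappa = \infty$. The natural automorphisms of the identity functor of $\mathrm{Hil}_F^\kappa$ are the multiplications by non-zero central scalars. So (C5) holds exactly if $F = \Complexes$. The assertion follows from Theorem~\ref{thm:category}.
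\end{proof}

\end{document}
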